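\documentclass[draftcls, onecolumn, 11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{algorithm}{Algorithm}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\widehat{#1}}

\begin{document}
\title{The Number of Iterations of Adaptive Linear Programming Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Taghavi and Siegel showed that adaptive linear programming (LP) decoding of a
code of length $n$ stops within $n$ iterations. They conjectured that for random
codes the number of iterations and the number of constraints per check are
bounded by universal constants. We show that for random $(d_v,d_c)$-regular codes
with $3\le d_v<d_c$, on a Gaussian channel with sufficiently small fixed noise,
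the number of iterations is $\Theta((\log n)^{\theta/2})$, where
$\theta=\log(d_c-1)/\log(d_v-1)$. For $d_v=2$ it is polynomial in $n$. We further
show that both parts of the conjecture fail at every noise level, and that the
exact worst case for a code with $m$ checks is $\min\{m,n\}$ iterations.
\end{abstract}

\section{Introduction}
Linear programming (LP) decoding, due to Feldman \emph{et al.} \cite{FWK}, uses a
number of constraints that is exponential in the check node degrees. The adaptive
decoder of Taghavi and Siegel \cite{TS} reaches the same solution by starting from
the hard decision and repeatedly adding all violated constraints. For a code of
length $n$ with $m$ checks, they proved that it needs at most $n$ iterations and
$n(m+1)$ constraints. Their simulations gave far smaller numbers, which led to
\cite[Conjecture 1]{TS}: with probability close to $1$, a long random code with
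any degree distribution is decoded in at most $\alpha$ iterations and with at most
$\beta$ constraints per check on average, where $\alpha$ and $\beta$ are universal
constants.

Later work changed the algorithm. Taghavi \emph{et al.} \cite{TSS} gave variants
that keep at most one constraint per check, and Zhang and Siegel \cite{ZS}
improved the generation of additional cuts. For regular codes of large girth, the
probability that the \emph{final} solution is correct was bounded by Arora
\emph{et al.} \cite{ADS} and by Halabi and Even \cite{HE}. To our knowledge,
however, no sublinear bound on the number of iterations has been proved for a
random ensemble on a fixed channel, and the conjecture has remained open.

Our main result determines the number of iterations, up to a constant factor, for
random regular codes with $3\le d_v<d_c$ at every sufficiently high fixed
signal-to-noise ratio (SNR). The answer is a power of $\log n$ that depends only
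on the degrees. For $(3,6)$ codes it is $(\log n)^{1.16\ldots}$. With variable
nodes of degree two, the number of iterations is instead a power of $n$. At low
SNR we do not determine the order, but we prove a lower bound of order
$\log\log n$. Thus no constant $\alpha$ exists for any of these ensembles at any
SNR. We also show that no universal constant $\beta$ exists.

Several tools come from earlier work. The test vector in our main lower bound is a
truncation of the canonical completion of Vontobel and Koetter \cite{VK}, and the
bound for arbitrary SNR uses the skinny trees of \cite{ADS}. Our union bounds over
connected sets are a weighted form of the $\alpha$-percolation argument in
\cite{FGL}.

Section II describes the decoder, and Section III settles its worst case. Section
IV treats the number of iterations for random codes, and Section V the number of
constraints. Section VI lists what remains open.

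\section{LP Relaxation and the Adaptive Procedure}
Let $N(j)$ be the set of variable nodes adjacent to check $j$ in the Tanner graph,
and let $\gamma$ be the vector of log-likelihood ratios. LP decoding minimizes
$\gamma^Tx$ over $x\in[0,1]^n$ subject to the \emph{parity inequalities}
\begin{equation}\label{par}
\rho_V(x)\triangleq\sum_{i\in V}(1-x_i)+\sum_{i\in N(j)\setminus V}x_i\ge1,
\qquad V\subseteq N(j),\ |V|\text{ odd}.
\end{equation}
Here $\rho_V(x)$ is the $\ell_1$ distance on $N(j)$ between $x$ and the indicator
of $V$. For $V=\{u\}$ the inequality reads
\begin{equation}\label{cone}
x_u\le\sum_{u'\in N(j)\setminus\{u\}}x_{u'} .
\end{equation}
A violated inequality is called a \emph{cut}. Distinct odd sets
$V,V'\subseteq N(j)$ satisfy $|V\triangle V'|\ge2$ and
\begin{equation}\label{two}
\rho_V(x)+\rho_{V'}(x)=|V\triangle V'|+2\sum_{i\in V\cap V'}(1-x_i)
+2\sum_{i\in N(j)\setminus(V\cup V')}x_i .
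\end{equation}
Hence each check gives at most one cut at a point of the cube
\cite[Theorem 1]{TS}.

\begin{algorithm}[\cite{TS}]
\end{algorithm}

\emph{Step 1: Let $\mathrm{LP}_0$ be the problem of minimizing $\gamma^Tx$ over
$[0,1]^n$, and set $t=0$.}

\emph{Step 2: Compute the solution $x^t$ of $\mathrm{LP}_t$. If there is no cut at
$x^t$, stop.}

\emph{Step 3: Add all cuts at $x^t$ to form $\mathrm{LP}_{t+1}$, increase $t$, and
go to Step 2.}

\medskip
We write $K$ for the final value of $t$, the \emph{number of iterations}, and $J$
for the total number of cuts added. The point $x^0$ is the hard decision, and
$x^K$ is the LP decoding solution. In \cite{TS} only one side of each box
constraint is imposed, which gives the same iterates \cite[Section III]{TSS}. As
in \cite{TSS}, we assume that the minimizer is unique for every subset of the
parity inequalities. On the Gaussian channel this holds with probability one.

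\section{Worst-Case Complexity}
The upper bound in the next theorem combines the argument of \cite[Theorem 2]{TS}
with the fact, due to \cite{TSS}, that one inequality per check determines the
optimum. We include a direct proof.

\begin{theorem}\label{worst}
We always have $K\le\min\{m,n\}$. For all $m$ and $n$, some instance attains
equality.
\end{theorem}
\begin{IEEEproof}
Take a basic optimal dual solution of the full problem. It has at most $n$
positive multipliers. Suppose that two inequalities of one check have positive
multipliers. Both are active at $x^K$, so by (\ref{two}) their sum is a
nonnegative combination of box constraints. We can therefore lower both
multipliers equally until one vanishes, and compensate on the box constraints.
Repeating this gives an optimal dual solution that uses a set $\mathcal B$ of at
most $\min\{m,n\}$ parity inequalities.

Every point of the cube that satisfies $\mathcal B$ costs at least $\gamma^Tx^K$.
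For $t<K$, uniqueness gives $\gamma^Tx^t<\gamma^Tx^K$. So $x^t$ violates a member
of $\mathcal B$, which is then added and never violated again. Hence
$K\le|\mathcal B|$.

For equality, let $k=\min\{m,n\}$. Use the checks $x_1=0$ and
$x_{j-1}\oplus x_j=0$ for $2\le j\le k$, with repetitions if $m>n$. Let
$\gamma_i<0$ exactly for $i\le k$. By induction, $x^t$ is the indicator of
$\{t+1,\ldots,k\}$, so $K=k$.
\end{IEEEproof}

\begin{corollary}
We always have $J\le m\min\{m,n\}$. For $m\le n$, some instance with a full-rank
parity-check matrix has $J\ge m^2/8$.
\end{corollary}
\begin{IEEEproof}
Each iteration adds at most $m$ cuts. For the second claim, take the example above
with $k=\lceil m/2\rceil$, and for $k<j\le m$ add a check on
$\{1,\ldots,k\}\cup\{j\}$. Each new check gives a cut at $x^s$ whenever $k-s$ is
odd. All later iterates differ from $x^s$ in position $s+1$ and so satisfy this
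cut. The iterates are therefore unchanged, and
$J=k+(m-k)\lceil k/2\rceil\ge m^2/8$.
\end{IEEEproof}

\section{The Number of Iterations for Random Codes}
Fix $2\le d_v<d_c$, and draw the Tanner graph uniformly from the
$(d_v,d_c)$-regular graphs with $n$ variable nodes. The channel has inputs $\pm1$
and Gaussian noise of variance $\sigma^2$. Reflecting the cube along a codeword
permutes the constraints, so we may assume that the zero codeword is sent. After
scaling, $\gamma_u=1+\sigma\xi_u$ with independent standard normal $\xi_u$. Put
$$
a=d_v-1,\qquad b=d_c-1,\qquad \Delta=d_vb,\qquad
\theta=\frac{\log b}{\log a}>1\quad(\text{if }d_v\ge3).
$$
Logarithms are natural, and ``w.h.p.'' means with probability tending to $1$ as
$n\to\infty$. Until Subsection D, the constants $c,C,C_1,\ldots$ are positive and
depend only on $d_v$ and $d_c$.

\begin{theorem}\label{main}
There is $\sigma_0=\sigma_0(d_v,d_c)>0$ such that the following holds w.h.p.\ for
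every fixed $\sigma\in(0,\sigma_0]$.
\begin{enumerate}
\item[(a)] If $d_v\ge3$, the transmitted codeword is recovered and
$$c\,(\sigma^2\log n)^{\theta/2}\le K\le C\,(\sigma^2\log n)^{\theta/2}.$$
\item[(b)] If $d_v=2$, then $n^{c\sigma^2}\le K\le n^{C\sigma^2}$.
\end{enumerate}
\end{theorem}

Informally, the exponent arises as follows. The worst bits are wrong with a
confidence $W$ of order $\sigma\sqrt{\log n}$. To overrule such a bit, the decoder
must explore a tree of depth about $\log_aW$, which has about $W^{1+\theta}$
nodes. Each iteration reaches only $O(W)$ of them. The proof occupies Subsections
A to C.

\subsection{Properties of the Intermediate Solutions}
Two variable nodes are \emph{adjacent} if they share a check, so each is adjacent
to at most $\Delta$ others. Connectivity, distances and balls for variable nodes
refer to this relation. The \emph{closure} $\cl S$ of a set $S$ of variable nodes
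is the subgraph of the Tanner graph formed by all edges incident to $S$. Define
$$
E(S)=\sum_{u\in S}(\gamma_u-1)^2,\qquad \eps=\frac1{16(\Delta+1)},\qquad
L=8\sigma^2\log n .
$$
A node lies in at most $(e\Delta)^s$ connected sets of size $s$, and
$\mathbb E\,e^{\xi_u^2/4}=\sqrt2$. By Markov's inequality, for a fixed node $v$,
\begin{equation}\label{tail}
\Pr\big[\exists\text{ connected }S\ni v:\ |S|=s,\ E(S)\ge\eps s+\ell\big]
\le q^se^{-\ell/(4\sigma^2)},
\end{equation}
where $q=\sqrt2\,e\Delta\,e^{-\eps/(4\sigma^2)}$. We can make $q$ as small as we
need by decreasing $\sigma_0$.

\begin{lemma}\label{typ}
If $\sigma\le\sigma_0$, then w.h.p.
\begin{enumerate}
\item[(P1)] every connected set $S$ has $E(S)\le\eps|S|+L$;
\item[(P2)] if $S$ is connected and $E(S)\ge\eps|S|$, then $\cl S$ has at most one
cycle.
\end{enumerate}
Moreover, if $R=R(n)$ satisfies $\Delta^{R+1}\le n^{0.01}$, then w.h.p.
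\begin{enumerate}
\item[(P3)] there are at least $n^{0.9}$ disjoint balls of radius $R$ whose
closures are trees.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix I.
\end{IEEEproof}

\begin{definition}
A \emph{piece at time} $t\le K$ is a connected component $Q$ of the support of
$x^t$. Pieces at different times are regarded as distinct. We write $x^Q$ for the
vector equal to $x^t$ on $Q$ and to zero elsewhere, and $Q^+$ for $Q$ together
with all nodes adjacent to it. Let $\Gamma$ be the union of the graphs $\cl{Q^+}$
over all pieces.
\end{definition}

A check that gives a cut at $x^t$ has a neighbor in a piece at time $t$. So that
check lies in $\Gamma$, together with all its edges.

\begin{lemma}\label{pieces}
Let $Q$ be a piece at time $t$.
\begin{enumerate}
\item[(a)] We have $\gamma^Tx^Q<0$.
\item[(b)] For every $s<t$, the graph $\cl Q$ meets the closure of a piece at time
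$s$.
\item[(c)] If $y$ is the sum of the vectors $x^Q$ over any family of pieces, then
$y_u\le1+\sum_{u'\in N(j)\setminus\{u\}}y_{u'}$ for all $j$ and $u\in N(j)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Each check has neighbors in at most one piece at time $t$, and the zero vector
satisfies (\ref{par}). So $x^Q$ and $x^t-x^Q$ are feasible for $\mathrm{LP}_t$,
and uniqueness gives (a). If (b) failed, $x^s+x^Q$ would be feasible for
$\mathrm{LP}_s$ and cheaper than $x^s$. For (c), note that $x^Q$ violates
(\ref{cone}) by at most $1$, and only if $u\in Q$ and $x^t$ violates it. This
happens for at most one $t$, because the inequality is then added.
\end{IEEEproof}

Part (b) is the defining property of a First-Fit coloring (see \cite{Irani}), with
times as colors. The next lemma builds on the link between fractional values and
cycles found in \cite[Theorem 4]{TS}.

\begin{lemma}\label{forest}
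Assume (P1) and (P2). Then every $x^t$ lies in $\{0,\frac12,1\}^n$, and every
piece has $E(Q)>|Q|/2$. Each component of $\Gamma$ has at most one cycle, and any
two of its variable nodes are within distance $L/\eps$.
\end{lemma}
\begin{IEEEproof}
See Appendix II.
\end{IEEEproof}

\subsection{An Upper Bound}
Assume (P1) and (P2), and for the next three lemmas let $d_v\ge3$. We first bound
the number of pieces that pass through one vertex, and then the number of
iterations.

\begin{lemma}\label{norm}
If $y$ is as in Lemma \ref{pieces}(c), then
$\|y\|_2\le C\|y\|_1^{\theta/(1+\theta)}$.
\end{lemma}
\begin{IEEEproof}
Since each component of $\Gamma$ has at most one cycle, we can orient $\Gamma$ so
that all in-degrees are at most one. A node $u$ with $y_u>0$ then points to at
least $a$ checks, and each of them points to its other $b$ neighbors $u'$. For
each such check and each $h\ge0$, Lemma \ref{pieces}(c) gives
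$\sum_{u'}(y_{u'}-h)^+\ge(y_u-1-bh)^+$. No node $u'$ arises twice. Summing, we
find that $f(h)\triangleq\sum_u(y_u-h)^+$ satisfies
$$a\,f(1+bh)\le f(h).$$
Iterating from $h=0$ gives $f(b^k)\le a^{-k}\|y\|_1$. Hence
$f(h)\le a\|y\|_1h^{-1/\theta}$ for all $h>0$.

Let $Y=\max_uy_u$. From $f(Y/2)\ge Y/2$ we get
$Y\le C\|y\|_1^{\theta/(1+\theta)}$. As $\theta>1$,
$$\|y\|_2^2=2\int_0^Yf(h)\,dh\le C\|y\|_1Y^{1-1/\theta}
\le C\|y\|_1^{2\theta/(1+\theta)} .$$
\end{IEEEproof}

Write $\nu(S)=E(S)-\eps|S|$. By Lemma \ref{forest}, every piece has
$\nu(Q)\ge|Q|/4$.

\begin{lemma}\label{visits}
Let $g$ be a vertex of a subgraph $B\subseteq\Gamma$, and let $M\ge0$. Suppose
that $\nu(S)\le M$ for all connected $S$ with $g\in\cl S\subseteq B$. Then at most
$C_1M^{\theta/2}$ pieces satisfy $g\in\cl Q\subseteq B$.
\end{lemma}
\begin{IEEEproof}
Among these sets $S$ and the empty set, let $S_0$ maximize $E(S)-2\eps|S|$. Then
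$2\eps|S_0|\le E(S_0)\le\eps|S_0|+M$, so $E(S_0)\le2M$.

Let $Q$ be one of the pieces to be counted, and put $X=\|x^Q\|_1$. Comparing $S_0$
with $S_0\cup Q$ gives $E(Q\setminus S_0)\le2\eps|Q|\le4\eps X$. By the
Cauchy--Schwarz inequality,
$$\sum_{u\in Q\setminus S_0}|\gamma_u-1|\,x^Q_u\le\sqrt{4\eps X\cdot X}\le X/2 .$$
Since $\gamma^Tx^Q<0$, it follows that $X/2\le\sum_{u\in S_0}|\gamma_u-1|x^Q_u$.
Sum this over all the pieces to be counted, and let $y=\sum x^Q$. By Lemma
\ref{norm},
$$\tfrac12\|y\|_1\le\sqrt{2M}\,\|y\|_2\le C\sqrt M\,\|y\|_1^{\theta/(1+\theta)} .$$
Thus $\|y\|_1\le CM^{(1+\theta)/2}$ and $\|y\|_2\le CM^{\theta/2}$. Each piece
contributes at least $\frac12$ to $y$ at $g$, or at one of the $d_c$ neighbors of
$g$ if $g$ is a check. So there are at most $2d_c\|y\|_2$ pieces.
\end{IEEEproof}

\begin{definition}
A subgraph $B\subseteq\Gamma$ is \emph{sealed} at time $s$ if it contains the
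closure of every piece at time $s$ whose closure meets $B$. For a piece $Q$ with
$\cl Q\subseteq B$, let $M(Q,B)$ be the maximum of $\nu(S)$ over connected $S$
such that $\cl S\subseteq B$ and $\cl S$ meets $\cl Q$.
\end{definition}

\begin{lemma}\label{recur}
Let $B\subseteq\Gamma$ be a tree that is sealed at all times in a nonempty set
$I$. Let $Q$ be a piece at time $\max I$ with $\cl Q\subseteq B$. Then
$|I|\le C_2M(Q,B)^{\theta/2}$, where $C_2=C_1/(1-(7/8)^{\theta/2})$.
\end{lemma}
\begin{IEEEproof}
We use induction on $|I|$. Put $M=M(Q,B)$. Since $M\ge\nu(Q)\ge|Q|/4$, we have
$\eps|Q|\le M/4$. Call a set $S$ in the definition of $M$ \emph{heavy} if
$\nu(S)>5M/8$. If two heavy sets $S,S'$ had disjoint closures, then
$$\nu(S\cup S'\cup Q)\ge\nu(S)+\nu(S')-\eps|Q|>M,$$
which is impossible. So $\cl Q$ and the closures of the heavy sets are pairwise
intersecting subtrees of $B$. By the Helly property of subtrees, they have a
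common vertex $g$.

Remove from $I$ the times at which the closure of some piece contains $g$, and
call the remaining set $I'$. These closures lie in $B$, and $g\in\cl Q$. So Lemma
\ref{visits} shows that at most $C_1M^{\theta/2}$ times are removed, and $\max I$
is among them. If $I'$ is empty, we are done.

Otherwise, Lemma \ref{pieces}(b) gives a piece $Q'$ at time $\max I'$ whose
closure meets $\cl Q$. This closure lies in a component $B'$ of $B-g$, and $B'$ is
sealed at all times in $I'$. Also $M\ge\nu(Q')$, so $\eps|Q'|\le M/4$. Let $S$ be
any set in the definition of $M(Q',B')$. The closure of $S\cup Q'$ is connected,
meets $\cl Q$ and avoids $g$, so $S\cup Q'$ is not heavy. Therefore
$$\nu(S)\le\nu(S\cup Q')+\eps|Q'|\le7M/8 .$$
By induction,
$|I|\le C_1M^{\theta/2}+C_2(7M/8)^{\theta/2}=C_2M^{\theta/2}$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of the upper bounds in Theorem \ref{main}]
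Suppose that $K\ge1$. Let $B_0$ be a component of $\Gamma$ that contains a check
giving a cut at $x^{K-1}$.

Let $d_v\ge3$. Choose a vertex $g$ of $B_0$, on its cycle if it has one. By (P1)
and Lemma \ref{visits}, $g$ lies in the closure of a piece at no more than
$C_1L^{\theta/2}$ times. Let $I$ consist of the other times in
$\{0,\ldots,K-1\}$. If $I$ is nonempty, then by Lemma \ref{pieces}(b) some piece
at time $\max I$ lies in $B_0$. Its closure lies in a component of $B_0-g$, which
is a tree sealed at all times in $I$. Lemma \ref{recur} and (P1) now give
$K\le(C_1+C_2)L^{\theta/2}$.

A piece $Q$ at time $K$ satisfies all of (\ref{cone}), so
\begin{equation}\label{stop}
\text{every check of $\cl Q$ has at least two neighbors in $Q$.}
\end{equation}
For $d_v\ge3$, the graph $\cl Q$ would then have more edges than vertices,
contrary to Lemma \ref{forest}. Hence $x^K=0$.

Let $d_v=2$. Each $\mathrm{LP}_t$ splits into independent problems on the
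components of $\Gamma$. A component that receives no cut in some iteration never
changes again. So $B_0$ receives a cut in every iteration, and $K$ is at most the
number of parity inequalities in $B_0$. By Lemma \ref{forest}, this number is at
most $C\Delta^{L/\eps}$, which gives the upper bound in (b).
\end{IEEEproof}

\subsection{A Matching Lower Bound}
We first find a ball that contains a strong error in otherwise ordinary
surroundings. We then show that the decoder needs many iterations there.

\begin{IEEEproof}[Proof of the lower bounds in Theorem \ref{main}]
Let $R=\lceil L/\eps\rceil+2$. If $\sigma_0$ is small, then
$\Delta^{R+1}\le n^{0.01}$ for large $n$. Fix a graph with (P3), and consider one
of its balls $U$, with center $v$.

\emph{The error.} If $d_v\ge3$, let $W=\sigma\sqrt{\log n}$ and $P=\{v\}$, and let
$\mathcal E_1$ be the event $\gamma_v\in[-2W,-W]$. If $d_v=2$, let
$W=\lfloor\sigma^2\log n/9\rfloor$, let $P$ consist of the $W$ variable nodes of a
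path that starts at $v$ and leads away from it, and let $\mathcal E_1$ be the
event that $\gamma_u\in[-2,-1]$ for all $u\in P$. In both cases
$\Pr[\mathcal E_1]\ge n^{-1/2-o(1)}$, provided $\sigma_0\le1/3$. For large $n$,
the event $\mathcal E_1$ implies
\begin{equation}\label{seed}
|P|\le W,\qquad \sum_{u\in P}\gamma_u\le-W,\qquad \sum_{u\in P}|\gamma_u-1|\le3W .
\end{equation}

\emph{The surroundings.} Call a check \emph{outer} if it has exactly one neighbor
in $P$, and call that neighbor a \emph{root}. Let $\mathcal T$ consist of the
roots and of the nodes of $U$ that are joined to $P$ through an outer check. We
regard $\mathcal T$ as a rooted forest, in which the children of a node are the
other neighbors of its checks that lead away from $P$. Let $d(u)$ be the depth of
$u$. At most $2(ab)^r$ nodes have depth $r$.

A node is \emph{covered} if it lies in a connected set $S\subseteq U\setminus P$
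with $E(S)\ge|S|/2$. Suppose that $\ell\ge1$ consecutive nodes of a descending
path are covered. Take a shortest chain of such sets from the first node to the
last, in which consecutive closures meet. No node lies in more than two sets of
the chain. So the union $S$ is connected, contains the first node, and has
$|S|\ge\ell$ and $E(S)\ge|S|/4$. By (\ref{tail}), this has probability at most
$2q^\ell$.

For $w\in\mathcal T$, define
$$Z(w)=\sum_u|\gamma_u|\,b^{d(w)-d(u)},$$
where $u$ ranges over the proper descendants of $w$ such that all nodes strictly
between $w$ and $u$ are covered. If $q\le(2a)^{-4}$, the Minkowski and H\"older
inequalities give
$$\big(\mathbb E\,Z(w)^2\big)^{1/2}\le
\sum_{\ell\ge0}2a^{\ell+1}(\mathbb E\,\gamma_u^4)^{1/4}(2q^\ell)^{1/4}\le C .$$
For a number $\tau\ge2$, put
$$F=\sum_{r\ge0}b^{-r}\Big(\min\{\tau,2(ab)^r\}\sum_{d(w)=r}Z(w)^2\Big)^{1/2}.$$
Then $\mathbb EF\le C\sum_r(a/b)^{r/2}\min\{\tau,(ab)^r\}^{1/2}$. Split this sum
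at $(ab)^r=\tau$. It is at most $C\tau^{1/(1+\theta)}$ if $d_v\ge3$, and at most
$C\log\tau$ if $d_v=2$. We may therefore choose
$$\tau=cW^{1+\theta}\quad(d_v\ge3),\qquad \tau=e^{cW}\quad(d_v=2),$$
so that $\mathbb EF\le W/4$.

Let $\mathcal E_2$ be the event that $F<W$ and that $E(S\setminus P)\le\eps|S|$
for every connected $S$ with $v\in S\subseteq U$. By Markov's inequality and
(\ref{tail}), $\Pr[\mathcal E_2]\ge\frac12$. This event depends only on the noise
in $U\setminus P$, so it is independent of $\mathcal E_1$. There are at least
$n^{0.9}$ disjoint balls. Hence w.h.p.\ (P1) and (P2) hold, and some ball
satisfies both $\mathcal E_1$ and $\mathcal E_2$. Fix such a ball.

\emph{Few nodes are reached per iteration.} The set $P$ lies in a piece at time
$0$. Let $B_0$ be the component of $\Gamma$ that contains it. By Lemma
\ref{forest}, all variable nodes of $B_0$ are within distance $R-2$ of $v$, so
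$B_0$ is a tree. By (\ref{stop}), the closure of a piece at time $K$ contains a
cycle. So $x^K$ vanishes on $B_0$.

Let $A$ be the union of all pieces that meet $P$. Fix $t<K$, and let $X$ be the
sum of the entries of $x^t$ over the pieces at time $t$ that meet $P$. These
pieces and $P$ form a connected set of size at most $2X+W$. By Lemma
\ref{pieces}(a), (\ref{seed}) and $\mathcal E_2$,
$$0\ge X-3W-\sqrt{\eps(2X+W)X}\ge X-3W-(2X+W)/4 .$$
Thus $2X\le13W$, and therefore $|A|\le13KW$.

\emph{Many nodes must be reached.} Call a node \emph{visited} if it lies in a
piece at some time $t<K$. Define $\varphi_u=1$ for $u\in P$, and
$\varphi_u=b^{-d(u)}$ for each $u\in\mathcal T$ whose proper ancestors are all
visited. Let $\varphi_u=0$ elsewhere. The closure of the support of $\varphi$ lies
in $B_0$.

We claim that $\varphi/2$ is feasible for $\mathrm{LP}_K$. The inequalities with
$|V|\ge3$ hold because all entries are at most $\frac12$. An inequality
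(\ref{cone}) belongs to $\mathrm{LP}_K$ only if $u$ is visited, and it is trivial
if $\varphi_u=0$. So let $u$ be visited with $\varphi_u>0$. If the check leads
away from $P$, each of its other $b$ neighbors has value $\varphi_u/b$. Otherwise
it has another neighbor with value at least $\varphi_u$. This proves the claim.

Since $x^K$ vanishes on $B_0$, the point $x^K+\varphi/2$ is also feasible, and so
$\gamma^T\varphi\ge0$. For $u\notin P$ with $\varphi_u>0$, let $w$ be its nearest
proper ancestor in $A$. Each node strictly between $w$ and $u$ lies in a piece of
$B_0$ that misses $P$, so it is covered by Lemma \ref{forest}. Together with
(\ref{seed}), this gives
$$W\le\sum_{u\notin P}|\gamma_u|\varphi_u\le\sum_{w\in A\cap\mathcal T}b^{-d(w)}Z(w).$$
If $|A|\le\tau$, the Cauchy--Schwarz inequality on each level bounds the right
side by $F<W$, a contradiction. Hence $K>\tau/(13W)$, which proves both lower
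bounds.
\end{IEEEproof}

\begin{remark}
Theorem \ref{main} also holds for any sequence of $(d_v,d_c)$-regular graphs of
girth at least $\kappa\log n$, with $\sigma_0$ depending on $\kappa$ as well.
Indeed, (P1) and (P2) then follow from (\ref{tail}), and every ball of radius $R$
has a tree as its closure.
\end{remark}

\subsection{Arbitrary Noise Levels}
Changes to the hard decision spread at bounded speed. A variable that appears in
no added cut keeps its value in $x^0$. A check can give a cut at $x^s$ only if
$x^0$ violates it or one of its neighbors has changed. By induction, for any
Tanner graph,
\begin{equation}\label{speed}
x^t_u\ne x^0_u\ \Longrightarrow\
\text{$u$ is within distance $t-1$ of a neighbor of a check violated by $x^0$.}
\end{equation}

\begin{theorem}\label{allsnr}
For all $2\le d_v<d_c$ and every fixed $\sigma>0$, w.h.p.
$$K\ge\frac{\log\log n}{3\log\Delta}-O(1).$$
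\end{theorem}
\begin{IEEEproof}
Let $p=\Pr[\gamma_u<0]\in(0,\frac12)$, and let $T$ be the largest integer with
$\Delta^{3T+2}\le\log n/(2\log(1/p))$. Apply (P3) with $R=3T+1$. In a ball with
center $v$, measure depth from $v$ and form a skinny tree as follows. Start from
$v$. For each chosen node of depth less than $T$, choose one child through each of
its checks that lead away from $v$. The restriction of $x^0$ to the ball is the
indicator of this tree with probability at least $p^{\Delta^{3T+2}}\ge n^{-1/2}$.
So w.h.p.\ this happens in some ball.

The neighbors of checks violated by $x^0$ then have depth $T$, $T+1$, or at least
$3T+1$. For $t\le T$, it follows from (\ref{speed}) that $x^t_v=1$ and that $x^t$
vanishes at depth $2T+1$. Among the nodes of depth at most $2T$ in the support of
$x^t$, take a deepest one. It violates (\ref{cone}) at a check leading away from
$v$. Hence $K>T$.
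\end{IEEEproof}

\section{The Number of Constraints for Random Codes}
For bounded check degrees, $J\le2^{d_c-1}m$, where $d_c$ is the largest degree.
The second part of \cite[Conjecture 1]{TS} asks for a bound on $J/m$ that does not
depend on the degree distribution. There is no such bound, even at a fixed rate
and a fixed SNR.

\begin{theorem}\label{cuts}
Let $4\mid n$ and $m=n/2$. Let the parity-check matrix have $n/4$ rows of weight
$2$ and $n/4$ rows of weight $D$, with independent uniformly random supports. For
every $\sigma>0$ and $\beta>0$ there is a constant $D$ such that
$\Pr[J>\beta m]\ge0.99$ for all large $n$.
\end{theorem}
\begin{IEEEproof}
See Appendix III.
\end{IEEEproof}

The rows of weight two keep a constant fraction of the bits changing for many
iterations. In each of these iterations about half of the long rows give a new
cut, while almost none of these cuts affects the solution.

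\section{Conclusion}
The adaptive decoder needs exactly $\min\{m,n\}$ iterations in the worst case. For
random regular codes at high SNR it needs $\Theta((\log n)^{\theta/2})$ iterations
if $d_v\ge3$, and polynomially many if $d_v=2$. Neither constant in the conjecture
of \cite{TS} exists, at any noise level.

Two questions remain. First, our matching bounds require $\sigma\le\sigma_0$, and
we have not optimized $\sigma_0$. For larger noise, including the low SNR of the
complexity simulations in \cite{TS}, we know only that $K$ lies between a multiple
of $\log\log n$ and $m$. Second, the ensembles in Theorem \ref{cuts} are
irregular. We do not know whether $J/m$ has a universal bound over regular
ensembles.

\appendices
\renewcommand{\thesection}{\Roman{section}}
\section{Proof of Lemma \ref{typ}}
Summing (\ref{tail}) with $\ell=L$ over $v$ and $s$ shows that (P1) fails with
probability at most $1/n$ when $q\le\frac12$. For the other two properties we may
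use the configuration model, which produces a simple graph with probability
bounded away from zero.

By (\ref{tail}), sets of size $s>\log^2n$ violate (P2) with probability $o(1)$.
Let $s\le\log^2n$, and suppose that $\cl S$ has more than one cycle. Then $\cl S$
has $k\le(d_v+1)s$ vertices and a connected spanning subgraph with $k+1$ edges.
Label the ends of these edges by the sockets they use. Such a labelled graph is a
bounded-degree tree with two extra edges, so there are at most $C_0^s$ of them.
For large $n$, the expected number of copies of each is at most
$n^k(nd_v-k-1)^{-(k+1)}\le1/n$. The noise is independent of the graph, and a fixed
set of size $s$ has $E(S)\ge\eps s$ with probability at most $q^s$. So these sets
violate (P2) with probability at most $n^{-1}\sum_s(C_0q)^s=O(1/n)$, once
$C_0q\le\frac12$.

For (P3), exploring the closure of a ball exposes $O(\Delta^{R+1})$ edges. It
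closes a cycle with probability $O(\Delta^{2R+2}/n)=o(1)$. So w.h.p.\ at least
$n/2$ balls have trees as closures. Each ball meets at most
$\Delta^{2R+1}\le n^{0.02}$ balls, and a greedy choice gives (P3).
\hfill$\blacksquare$

\section{Proof of Lemma \ref{forest}}
Call the graphs $\cl{Q^+}$ \emph{tiles}, and let $\Gamma_t$ be the union of the
tiles of the pieces at times up to $t$. The point $x^0$ is integral. Assume that
$x^0,\ldots,x^t$ lie in $\{0,\frac12,1\}^n$. We prove the remaining claims for
$\Gamma_t$, and then show that $x^{t+1}\in\{0,\frac12,1\}^n$ if $t<K$.

Let $Q$ be a piece at a time up to $t$, and put $X=\|x^Q\|_1$. Lemma
\ref{pieces}(a) gives $X<\sum_u|\gamma_u-1|x^Q_u\le\sqrt{E(Q)X}$. Hence
$E(Q)>X\ge|Q|/2$, and so $E(Q^+)>8\eps|Q^+|$. Consequently, if a family of tiles
has union $\cl S$ and covers no vertex more than $k$ times, then
\begin{equation}\label{overlap}
E(S)>(8\eps/k)\,|S| .
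\end{equation}
A shortest chain of tiles between two vertices has $k\le2$. Then (P1) gives
$|S|\le L/(3\eps)$, which proves the bound on distances.

Next, consider a closed walk in $\Gamma_t$, divided into $r$ segments that each
lie in one tile. Suppose that $r\ge4$ and that two cyclically nonconsecutive tiles
meet. Joining their segments through a common vertex writes the walk, modulo $2$,
as a sum of two closed walks with fewer than $r$ segments each. By induction, the
cycle space of each component is spanned by closed walks that lie in connected
families of tiles with $k\le3$. If a component had two independent cycles, we
could take two independent walks of this kind and join their families by a
shortest chain. The resulting connected family has $k\le8$ and two independent
cycles. This contradicts (\ref{overlap}) and (P2).

Finally, $x=x^{t+1}$ is a vertex of the feasible set of $\mathrm{LP}_{t+1}$. So
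once its integral coordinates are fixed, the active parity inequalities determine
the fractional ones. An active inequality cannot involve exactly one fractional
coordinate. If two inequalities of one check are active, (\ref{two}) shows that
they give the same equation in the fractional coordinates.

Consider the subgraph of $\Gamma_t$ formed by the fractional nodes and those of
their checks that have an active inequality. Let a component of it have $r$
variable nodes and $r'$ checks. The coordinates are determined, so $r'\ge r$. The
component has at least $2r'$ edges, and at most $r+r'$ because it has at most one
cycle. Hence $r'=r$, and each check has exactly two fractional neighbors $u,u'$.
Its equation must then be $x_u=x_{u'}$ or $x_u+x_{u'}=1$. The constant $\frac12$
solves all these equations, and their solution is unique. \hfill$\blacksquare$

\section{Proof of Theorem \ref{cuts}}
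Fix an integer $T>12\beta$. In this appendix, constants may depend on $T$ and
$\sigma$ but not on $D$. Sequences of iterates are taken to be constant after
termination.

\emph{The reference run.} The rows of weight two define a random graph on the
variable nodes, with mean degree $\frac12$. Call its components \emph{blocks}.
This graph is subcritical, so the size of the block containing a given node has a
bounded second moment. Let $\bar x^t$ be the iterates of the algorithm for these
rows alone. Their constraints have the form $x_u\le x_{u'}$, so $\bar x^t$ is
integral, and the problems split over the blocks.

Call a block $G$ a \emph{clock} if the following conditions hold.
\begin{itemize}
\item It is a path with $2T+2$ nodes, and $\gamma$ is negative on the first $T+1$
of them and positive on the rest.
\item For each $t\le T$, every feasible point $x$ of the $t$th reference problem
on $G$ satisfies
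$\sum_{u\in G}\gamma_u(x_u-\bar x^t_u)\ge\eta\max_{u\in G}|x_u-\bar x^t_u|$.
\end{itemize}
The unique minimizer over a polytope always satisfies the second condition for
some $\eta>0$. So we can fix $\eta>0$ such that a path of this length is a clock
with positive probability. The number of such paths is linear in $n$ w.h.p., so
w.h.p.\ there are at least $c_0n$ clocks, with $c_0>0$.

By (\ref{speed}), the two ends of a clock keep the values $1$ and $0$ for
$t\le T$. So each of $\bar x^0,\ldots,\bar x^T$ has a cut on the clock, and these
points are pairwise distinct on it.

\emph{Negligible sets.} Call a nonnegative random variable $Y$ \emph{negligible}
if $\limsup_n\mathbb EY/n\le Ce^{-cD}$ for some constants $c,C>0$. A set is
negligible if its size is. By the Cauchy--Schwarz inequality, if a set $X$ of
variable nodes is negligible, then so are $\sum_{u\in X}|\gamma_u|$, the union of
the blocks meeting $X$, the set of long rows meeting $X$, and the set of nodes in
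these rows.

Call a long row \emph{safe} if, for all $s<t\le T$, it contains two clock nodes at
which $\bar x^s$ and $\bar x^t$ differ. The long rows are independent of the
reference run, so the set of unsafe rows is negligible.

\emph{Comparison of the two runs.} Let $X_t$ be the union of the blocks on which
$x^s\ne\bar x^s$ for some $s\le t$. Then $X_0=\emptyset$. We show by induction
that $X_t$ is negligible for $t\le T$.

Let $X'$ be the union of $X_{t-1}$ and all blocks that meet an unsafe row. Let
$x'$ equal $\frac12$ on $X'$ and $\bar x^t$ elsewhere. We claim that $x'$ is
feasible for $\mathrm{LP}_t$. Outside $X_{t-1}$, the cuts from short rows are
those of the reference run. The constant $\frac12$ satisfies all inequalities of a
row of weight at least two. It remains to consider a cut $V$ produced by a safe
row at a time $s<t$. Since $\rho_V(x^s)<1$, the indicator of $V$ agrees with $x^s$
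at every integral coordinate of the row. Take two clock nodes of the row at which
$\bar x^s\ne\bar x^t$. Each contributes $\frac12$ to $\rho_V(x')$ if it lies in
$X'$, and $1$ otherwise. This proves the claim.

From $\gamma^Tx^t\le\gamma^Tx'$ we obtain
$$\sum_{G\not\subseteq X'}\ \sum_{u\in G}\gamma_u(x^t_u-\bar x^t_u)
\le\sum_{u\in X'}|\gamma_u| .$$
Each inner sum on the left is nonnegative, because $x^t$ is feasible for the
reference problem on $G$. It is at least $\eta/2$ if $G$ is a clock on which $x^t$
deviates from $\bar x^t$ by $\frac12$ or more in some coordinate. So the union
$X''$ of $X'$ and these clocks is negligible.

A long row that misses $X''$ is safe. For each of its cuts in $\mathrm{LP}_t$, the
two clock nodes used above each contribute more than $\frac12$ to $\rho_V(x^t)$,
so the cut is inactive at $x^t$. Now let $G$ be a block outside $X_{t-1}$ such
that all long rows meeting $G$ miss $X''$. Then $x^t$ is a local minimizer of the
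reference problem on $G$, and by convexity and uniqueness $x^t=\bar x^t$ on $G$.
The remaining blocks form a negligible set, which completes the induction.

\emph{Counting the cuts.} The clocks give each $\bar x^t$, $t\le T$, at least
$c_0n$ ones and $c_0n$ zeros. For large $D$ and $n$, a long row therefore has odd
parity at $\bar x^t$ with probability at least $0.4$. The long rows are
independent given the reference run. So w.h.p.\ there are at least $Tn/12$ pairs
consisting of a time $t<T$ and a long row with odd parity at $\bar x^t$. If the
row misses $X_T$, such a pair gives a new cut at $x^t$. For large $D$, Markov's
inequality shows that with probability at least $0.995$, at most $n/24$ long rows
meet $X_T$. In that case $J\ge Tn/24=Tm/12>\beta m$. \hfill$\blacksquare$

\end{document}
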